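# Successive Cancellation Versus Elias' Decoding of Single Parity-Check Product Codes: Beyond the Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**—For single parity-check product codes over the binary erasure channel, the block error probability $P_{\rm SC}$ of successive cancellation decoding is known to be at most the block error probability $P_{\rm E}$ of Elias' decoding. We show that this inequality does not extend to all binary memoryless symmetric (BMS) channels, and that its general form is $P_{\rm SC}\le 2P_{\rm E}$. This bound holds for every such code and for arbitrary independent BMS channels, and in this generality the constant $2$ is optimal. For identical channels, the constant cannot be lowered below $923/908$. The constant $1$ is recovered over the Gaussian channel at high signal-to-noise ratio. Over any BMS channel, we further prove that $P_{\rm SC}=k^{-1+o(1)}P_{\rm E}$, with $k$ the code dimension, along reliably decoded nested code sequences whose component lengths are at least three and polynomially bounded. Finally, the positive-rate code sequences with a positive decoding threshold are characterized.

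## I. Introduction

Product codes go back to Elias [1], who decoded them one axis at a time in a single sweep. Products of single parity-check (SPC) codes whose lengths double from one axis to the next were analyzed over the binary symmetric channel in [2]. Coşkun, Liva, Graell i Amat, Lentmaier and Pfister [3], extending [4], described SPC product codes in the language of polar codes [5] and equipped them with a successive cancellation (SC) decoder.

It is proved in [3, Theorem 1] that $P_{\rm SC}\le P_{\rm E}$ over the binary erasure channel (BEC). The same ordering is observed there by simulation, for one code, over the binary-input additive white Gaussian noise (B-AWGN) channel. The BEC proof rests on an inclusion of error events that fails once the channel can flip bits. For general binary memoryless symmetric (BMS) channels, we know of no earlier comparison better than $P_{\rm SC}\le kP_{\rm E}$, which follows from the union bound.

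In this paper, we settle whether the BEC inequality extends to BMS channels. We prove that $P_{\rm SC}\le2P_{\rm E}$ for every SPC product code, even if each code bit is sent over its own BMS channel, and that no smaller constant works in this setting. The factor cannot be removed for identical channels either: we give six-output channels over which SC decoding is strictly worse, at arbitrarily small error probabilities. The key observation is that Elias' decoder is causal with respect to the SC schedule. This makes it possible to use the stopping argument behind the maximal inequality for tangent sequences, due to Hitczenko [6].

We then show that SC decoding does win in two natural limits. For a fixed code over the B-AWGN channel, we compute the high signal-to-noise ratio (SNR) limit of $P_{\rm SC}/P_{\rm E}$. For a fixed BMS channel and a growing number of components, we show that the gain is $k^{1-o(1)}$, whereas it can never exceed $k$. That proof tracks pairs of error events, as was done for polar codes in [7] and [8]. Lastly, the zero threshold found for one code sequence over the BEC in [3, Theorem 2] is extended to a necessary and sufficient condition.

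Section II fixes the notation. Section III relates the two decoders over arbitrary BMS channels, and Section IV treats identical channels. Code sequences are studied in Section V, and Section VI concludes.

## II. Preliminaries

### A. Notation

For a BMS channel $V$ with input $x$ and output $y$, let $\Lambda=\ln(V(y|0)/V(y|1))$ be the log-likelihood ratio (LLR). We call $L=(-1)^x\Lambda\in(-\infty,\infty]$ the *aligned LLR*. Its law does not depend on $x$. Given $|L|=\lambda>0$, it is negative with probability $1/(1+e^\lambda)$, and every law of $|L|$ defines a BMS channel. A symbol is *flipped* if $L<0$, and its *odds* are $e^{-|L|}$.

The operation $\boxplus$ is defined by $\tanh\frac{a\boxplus b}{2}=\tanh\frac a2\tanh\frac b2$, so that

$$e^{-(a\boxplus b)}=\frac{e^{-a}+e^{-b}}{1+e^{-a-b}}\le e^{-a}+e^{-b}.\tag{1}$$

It is odd and $1$-Lipschitz in each argument, and $|a\boxplus b|\le\min(|a|,|b|)$. By (1), vanishing odds add under $\boxplus$, to first order.

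We write $V\circledast V'$ for the channel whose aligned LLR is the sum of independent aligned LLRs of $V$ and $V'$. Likewise, $V^{\boxplus j}$ corresponds to the $\boxplus$-sum of $j$ independent copies. Define

$$p(V)=P(L<0)+\tfrac12P(L=0),\qquad Z(V)=\mathbb E\,e^{-L/2},\qquad B(V)=\big(\mathbb E\,e^{-L/4}\big)^2 .$$

Both $Z$ and $B$ are multiplicative under $\circledast$. We use the following standard facts [9, Ch. 4]. The two channel operations preserve degradation, and $V^{\boxplus j}$ degrades as $j$ grows. Degradation does not decrease $p$ or $Z$. Every $V$ is degraded with respect to the BEC with erasure probability $2p(V)$.

The next lemma is proved in the Appendix.

**Lemma 1.** *Let $Z=Z(V)>0$, $B=B(V)$ and $j\ge1$. Then*

*(a) $Z^2\le B\le Z(1+Z)/2$;*

*(b) $\max\{Z,\ jZ-j^2B\}\le Z(V^{\boxplus j})\le jZ$ and $B(V^{\boxplus j})\le j^2B$;*

*(c) $Z^2/4\le p(V)\le Z$ and $p(V\circledast V)\ge Z^2/(8\ln(2/Z))$.*

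### B. Single Parity-Check Product Codes

Let $n_\ell=k_\ell+1\ge2$ for $\ell=1,\dots,m$. The code consists of the binary arrays indexed by $\mathcal J=\prod_\ell\{0,\dots,k_\ell\}$ in which every axis-parallel line has even parity. The uniformly distributed message $u$ occupies the positions $\mathcal I=\prod_\ell\{1,\dots,k_\ell\}$, so the code dimension is $k=\prod_\ell k_\ell$. Indices are ordered lexicographically. An *$\ell$-subarray* is obtained by fixing the last $m-\ell$ coordinates.

The bit in position $j$ is sent over a BMS channel $W_j$, independently of the other bits. The aligned LLRs $L_j$ are therefore independent of each other and of $u$. Transmission *over $W$* means that $W_j=W$ for all $j$.

### C. The Two Decoders

We state the decoders of [3] in terms of aligned LLRs. For $D\in\{{\rm SC},{\rm E}\}$ and $1\le t\le k_\ell$, level $\ell$ maps each line along axis $\ell$ to a single value,

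$$(L_0,\dots,L_{k_\ell})\ \mapsto\ L_t+\mathop{\boxplus}_{a\in\mathcal N_D(t)}L_a ,\tag{2}$$

where

$$\mathcal N_{\rm E}(t)=\{0,\dots,k_\ell\}\setminus\{t\},\qquad \mathcal N_{\rm SC}(t)=\{0\}\cup\{t+1,\dots,k_\ell\}.$$

The second term in (2) is called *extrinsic*. For $i\in\mathcal I$, let $L_{D,i}$ be the result of applying levels $1,\dots,m$ in turn, with $t=i_\ell$ at level $\ell$.

Then $(-1)^{u_i}L_{{\rm E},i}$ is the LLR that Elias' decoder computes for $u_i$. Likewise, $(-1)^{u_i}L_{{\rm SC},i}$ is the LLR that the SC decoder computes if its earlier decisions are correct. Both decide $0$ when the LLR is nonnegative. Considering the first wrong decision, we obtain

$$P_D=P\Big(\bigcup_{i\in\mathcal I}\mathcal B_{D,i}\Big),\qquad \mathcal B_{D,i}=\{L_{D,i}<0\}\cup\{L_{D,i}=0,\ u_i=1\}.\tag{3}$$

Over the BEC, [3] counts every tie as an error. This changes $P_D$ by a factor of at most two, so it does not affect thresholds.

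For transmission over $W$, define

$$V_0=W,\qquad V_\ell=V_{\ell-1}\circledast V_{\ell-1}^{\boxplus k_\ell},$$

and put $p_\ell=p(V_\ell)$, $z_\ell=Z(V_\ell)$ and $\zeta_\ell=Z(V_{\ell-1}^{\boxplus k_\ell})$. Thus $z_\ell=z_{\ell-1}\zeta_\ell$.

Each $L_{{\rm E},i}$ is an aligned LLR of $V_m$. The channel of $L_{{\rm SC},i}$ obeys the same recursion with $n_\ell-i_\ell$ in place of $k_\ell$. Lowering a coordinate of $i$ degrades this channel, and it equals $V_m$ for $i=(1,\dots,1)$. Hence, for both decoders,

$$p_m\le P_D\le kp_m\le kz_m .\tag{4}$$

## III. Relations Between Successive Cancellation and Elias' Decoding

Consider the bijection $(x_0,\dots,x_{k_\ell})\mapsto(x_0\oplus\dots\oplus x_{k_\ell},x_1,\dots,x_{k_\ell})$. Applying it along every axis of an array $x$ gives an array $w$. The codewords are the arrays with $w_j=0$ for all $j\notin\mathcal I$, and then $w_i=u_i$ on $\mathcal I$. This is the polar description of [3].

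Now send a uniformly random array $x$ instead of a codeword, and set $u_i=w_i$ for $i\in\mathcal I$. The joint law of $u$ and the aligned LLRs is unchanged, so (3) may be evaluated in this experiment. Let $\mathcal F_i$ be the $\sigma$-field generated by the channel outputs and by all $w_j$ with $j<i$.

**Lemma 2.** *For $i\in\mathcal I$, the variable $(-1)^{w_i}L_{{\rm E},i}$ is $\mathcal F_i$-measurable, and*

$$(-1)^{w_i}L_{{\rm SC},i}=\ln\frac{P(w_i=0\mid\mathcal F_i)}{P(w_i=1\mid\mathcal F_i)}.$$

*Proof.* Apply the bijection along the first axis only, and let $v_0,\dots,v_{k_1}$ be the resulting slices. The entries of $w$ with first coordinate $a$ are a bijective function of $v_a$. Put $t=i_1$. Revealing all $w_j$ with $j_1<t$ therefore reveals, on each line along the first axis, exactly its parity $\pi$ and its bits $x_1,\dots,x_{t-1}$.

Multiplied by $(-1)^{x_t}$, the outputs (2) of Elias' decoder and of the SC decoder on this line are, respectively,

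$$\Lambda_t+(-1)^{\pi}\mathop{\boxplus}_{a\in\mathcal N_{\rm E}(t)}\Lambda_a ,\qquad \Lambda_t+(-1)^{\pi\oplus x_1\oplus\dots\oplus x_{t-1}}\mathop{\boxplus}_{a\in\mathcal N_{\rm SC}(t)}\Lambda_a .$$

Both are functions of the channel outputs and the revealed bits. The second is the posterior LLR of $x_t$. Distinct lines remain conditionally independent.

Thus, given what is known so far, the entries of $v_t$ are independent, the SC decoder holds their posterior LLRs, and Elias' decoder holds a known array of numbers. Only these three properties were used for $x$, so the step can be repeated for $v_t$ along the next axis. After $m$ steps, the revealed variables are the $w_j$ with $j<i$, and the remaining entry is $w_i$. ∎

So Elias' decision on $u_i$ uses no parity constraint that comes later in the SC schedule.

**Theorem 1.** *For every SPC product code and all BMS channels $(W_j)_{j\in\mathcal J}$,*

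$$P_{\rm SC}\le2P_{\rm E}.$$

*The constant $2$ is optimal, already for $m=2$ and binary symmetric channels $W_j$.*

*Proof.* Let $\tau_D$ be the first $i$ for which $\mathcal B_{D,i}$ occurs, with $\tau_D=\infty$ if there is none. By Lemma 2, the event $\{\tau_{\rm SC}\ge i,\ \tau_{\rm E}\ge i\}$ belongs to $\mathcal F_i$. Both decisions on $w_i$ are $\mathcal F_i$-measurable, and the SC decision minimizes the conditional error probability. Therefore

$$P(\tau_{\rm SC}=i,\ \tau_{\rm E}\ge i)\le P(\tau_{\rm E}=i,\ \tau_{\rm SC}\ge i).$$

The events on the right are disjoint and imply an error of Elias' decoder. Summing over $i$ gives

$$P_{\rm SC}\le P_{\rm E}+P(\tau_{\rm E}<\tau_{\rm SC}<\infty)\le2P_{\rm E}.$$

For optimality, fix $M\ge3$, take $(n_1,n_2)=(3,M+1)$, and let $q\to0$. We say that position $(t,a)$ lies in row $t$ and column $a$. Use binary symmetric channels with the following odds, where $0$ means noiseless and $1$ means useless.

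| | column $1$ | each of the other $M$ columns |
|---|---|---|
| row $0$ | $1/M$ | $1$ |
| row $1$ | $1$ | $0$ |
| row $2$ | $M(M-1)q$ | $q$ |

Both decoders always recover row $1$. For row $2$, all level-1 extrinsic terms of Elias' decoder vanish. If $(2,1)$ is the only flipped symbol of that row, then $L_{{\rm E},(2,1)}=\ln(M-1)+o(1)$, and $L_{{\rm E},(2,a)}=\ln(M^2-1)+o(1)$ for $a\ge2$. These values are positive. Hence, for small $q$, Elias' decoder can fail only if one of the other $M$ symbols of row $2$ is flipped, and $P_{\rm E}\le Mq$.

The SC decoder has the same level-2 inputs for row $2$, except that $L_{(0,1)}=\pm\ln M$ is added in column $1$. It fails in the following disjoint cases.

- The only flipped symbol of row $2$ is $(2,a)$, with $2\le a\le M-1$. Then $L_{{\rm SC},(2,a)}=-\ln(M-a+1)+o(1)$. The total probability is $(M-2+o(1))q$.
- The only flipped symbol of row $2$ is $(2,1)$, and $(0,1)$ is also flipped. Then $L_{{\rm SC},(2,1)}=\ln\frac{M-1}{M}+o(1)$. The probability is $\big(\frac{M(M-1)}{M+1}+o(1)\big)q$.

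Since $M(M-1)/(M+1)>M-2$, we get $\liminf_{q\to0}P_{\rm SC}/P_{\rm E}\ge2-4/M$. Now let $M$ grow. ∎

Two dimensions are needed for SC decoding to lose.

**Proposition 1.** *If $m=1$, or more generally if $n_\ell=2$ for all $\ell<m$, then $P_{\rm SC}\le P_{\rm E}$ for all BMS channels $(W_j)$.*

*Proof.* At a level of length $2$, both decoders add the two LLRs, which gives the exact LLR of the repeated bit. We may therefore assume $m=1$.

Let $h$ be the vector of hard decisions on $\Lambda_0,\dots,\Lambda_k$. Define the cost of a codeword as the sum of $|\Lambda_a|$ over the positions where it differs from $h$. The likelihood decreases with the cost. It thus suffices to show that the codeword of the SC estimate never costs more than that of Elias' estimate.

If $\Lambda_0=0$, the SC decoder follows $h$ on all information bits. If $\Lambda_0\ne0$ and some other LLR vanishes, it follows $h$ except possibly at the last such position, where it fixes the parity. If no LLR vanishes and $h$ has even parity, it returns $h$. In all three cases its cost is zero.

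In the remaining case, the SC codeword differs from $h$ in exactly one position, because after one reversal all later extrinsic terms agree with $h$. This position is either $0$ or some $r$ with $|\Lambda_r|\le\min_{a\in\mathcal N_{\rm SC}(r)}|\Lambda_a|$. The SC cost is thus at most $|\Lambda_0|$, which is the cost of Elias' estimate if that decoder reverses no information bit.

If Elias' decoder reverses bit $t$, its cost is at least $|\Lambda_t|$. Should the SC decoder reverse some $r<t$, then $|\Lambda_r|\le|\Lambda_t|$. Otherwise its extrinsic term at $t$ has the same sign as that of Elias' decoder and at least the same magnitude, so it also reverses $t$. ∎

## IV. Analysis over Identical Channels

### A. A Counterexample

The example in Theorem 1 places each channel at a chosen position. With identical channels a different mechanism is needed. We design a channel on which a near-tie is resolved in the way that is best for the block. A long first component leaves this near-tie intact under Elias' decoding, while the larger extrinsic terms of the SC decoder randomize it.

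**Theorem 2.** *For every large integer $s$, there is a BMS channel with six outputs over which the code with $(n_1,n_2)=(s^8+1,3)$ satisfies*

$$P_{\rm E}\le\frac{908+o(1)}{432\,s},\qquad P_{\rm SC}\ge\frac{923-o(1)}{432\,s}\qquad(s\to\infty).$$

*Proof.* Put $q=s^{-9}$, $\epsilon=s^{-5}$, $\lambda=\ln(1/q)$ and $\delta=2^{-s^3+s^2}$. The channel is defined by the following law of $|L|$.

| symbol | magnitude of $L$ | probability |
|---|---|---|
| type 1 | $\lambda$ | $\frac56(1-\epsilon)$ |
| type 2 | $(\lambda\boxplus\lambda)-\delta$ | $\frac16(1-\epsilon)$ |
| noisy | $\ln3$ | $\epsilon$ |

Symbols of types 1 and 2 are called *reliable*. A symbol of type $c$ has odds, and flip probability, $(c+o(1))q$.

For row $r\in\{1,\dots,k_1\}$, the level-2 inputs are $L_{(r,a)}+X_a$, $a=0,1,2$. The $X_a$ are independent of each other and of row $r$. Each is a $\boxplus$-sum of $\nu$ channel LLRs, where $\nu=k_1$ for Elias' decoder and $\nu=k_1+1-r$ for the SC decoder. Let $N_a\sim{\rm Bin}(\nu,\epsilon)$ count the noisy terms in $X_a$. Since $\tanh(\frac12\ln3)=\frac12$ and $k_1q=1/s$,

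$$\tanh(|X_a|/2)=2^{-N_a}\,(1-O(1/s)).\tag{5}$$

Call a row *critical* if its three symbols are reliable and exactly one of them is flipped. Their types are denoted by $(c_0,c_1,c_2)$. In the expectations below, the $c_a$ are independent and equal $2$ with probability $1/6$, so $\mathbb E(c_0+c_1+c_2)=7/2$.

*Elias' decoder.* We first treat noncritical rows. The probability that a row has at least two symbols that are noisy or flipped is $O((\epsilon+q)^2)=o(q)$. Also, $P(N_a=0)\le e^{-s^3}=o(q)$. Outside these events, $|X_a|\le\ln3$, and a noncritical row has two inputs of at least $\lambda-O(1)$ and a third of at least $-2\ln3$. Both outputs are then positive.

Consider a critical row, and ignore the $X_a$ for the moment. At each bit $t\in\{1,2\}$, the two terms of (2) have opposite signs. If $c_t=2$ and the other two types are $1$, the extrinsic term is larger in magnitude, by exactly $\delta$. Otherwise the first term is larger, by an amount bounded away from zero. Hence the row is decoded correctly exactly when the flipped position is $b$, where $b=1$ for the types $(1,2,1)$, $b=2$ for $(1,1,2)$, and $b=0$ otherwise.

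By Chebyshev's inequality, all $N_a\ge s^3-s^2/2$ with probability $1-o(1)$. Then $\sum_a|X_a|<\delta$ by (5), and the $X_a$ change no decision. Since $\mathbb E\,c_b=\frac76+\frac{50}{216}$, the row fails with probability at most

$$\big(\mathbb E[c_0+c_1+c_2-c_b]+o(1)\big)q=\Big(\frac{908}{432}+o(1)\Big)q .$$

A union bound over the $k_1$ rows proves the first claim.

*SC decoder.* Consider the $(1-o(1))k_1$ rows with $s^7\le\nu\le s^8-2s^7$. All estimates below are uniform over these rows. With probability $1-o(1)$, we have $s^2/2\le N_a\le s^3-3s^2/2$ for all $a$, and the $N_a$ differ pairwise by at least $3$. The latter holds because the largest atom of $N_a$ is $O(1/s)$. By (5), we then have $\delta\ll|X_a|\ll1$, and any two of the $|X_a|$ differ by a factor of at least $7$.

In a critical row, the inputs keep the signs of the $L_{(r,a)}$. Their magnitudes are $\mu_a=|L_{(r,a)}|+X_a^*$, where $X^*_a={\rm sgn}(L_{(r,a)})X_a$. Given the $|X_a|$, the signs of the $X_a$ are independent, and each is negative with probability $1/(1+e^{|X_a|})=\frac12-o(1)$. Up to $o(1)$ in total variation, the law of $(X_a^*)$ therefore does not depend on which position is flipped.

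Both outputs are positive exactly when the flipped position is $b$, which is now defined as follows. If $\mu_1<\mu_0\boxplus\mu_2$, then $b=1$. Otherwise $b$ is the position in $\{0,2\}$ with the smaller magnitude. The case $b=1$ requires the types $(1,2,1)$. For these types, the mean value theorem gives

$$\mu_1-(\mu_0\boxplus\mu_2)=-\delta+X_1^*-\big(\tfrac12+o(1)\big)X_0^*-\big(\tfrac12+o(1)\big)X_2^* .$$

The term with the largest $|X_a|$ determines the sign, so $b=1$ has conditional probability $\frac12+o(1)$. Whenever $b\ne1$, we have $c_b=\max(c_0,c_2)$. Thus $\mathbb E\,c_b=1+\frac{11}{36}+\frac{25}{432}+o(1)$. The probability that row $r$ is critical and that $\mathcal B_{{\rm SC},(r,1)}\cup\mathcal B_{{\rm SC},(r,2)}$ occurs is therefore

$$\big(\tfrac72-\mathbb E\,c_b+o(1)\big)q=\Big(\frac{923}{432}+o(1)\Big)q .$$

Require in addition that no reliable symbol outside row $r$ is flipped. This requirement is independent of row $r$ and fails with probability $O(1/s)$, so it removes only $O(q/s)$. The resulting events are disjoint for different $r$. Summing their probabilities and using (3) proves the second claim. ∎

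### B. The B-AWGN Channel

Over the Gaussian channel, the ordering observed in [3] holds for every code once the SNR is large enough.

**Proposition 2.** *Fix an SPC product code. Over the B-AWGN channel with noise variance $\sigma^2$,*

$$\lim_{\sigma\to0}\frac{P_{\rm SC}}{P_{\rm E}}=\prod_{\ell=1}^m\frac{\sum_{j=1}^{k_\ell}j^{\,2^{m-\ell}}}{k_\ell^{\,2^{m-\ell}+1}-\binom{k_\ell}2}.\tag{6}$$

*Moreover, $P_{\rm SC}\le P_{\rm E}$ for all sufficiently small $\sigma$.*

*Proof.* We define a family $\mathcal T_{D,i}$ of sets of $d=2^m$ positions. Start from the whole array. For $\ell=m,\dots,1$, replace each current $\ell$-subarray by two of its $(\ell-1)$-subarrays: the one with $\ell$-th coordinate $i_\ell$, and one with $\ell$-th coordinate $a\in\mathcal N_D(i_\ell)$. The value $a$ is chosen separately for each subarray. Let $\mathcal T_D=\bigcup_i\mathcal T_{D,i}$ and $L(T)=\sum_{j\in T}L_j$. By (1),

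$$e^{-L_{D,i}}\le\sum_{T\in\mathcal T_{D,i}}e^{-L(T)}.\tag{7}$$

An error thus requires $L(T)\le c:=\ln|\mathcal T_D|$ for some $T\in\mathcal T_D$.

The $L_j$ are Gaussian with mean $2/\sigma^2$ and variance $4/\sigma^2$. Hence $P(L(T)\le x)\sim e^{x/2}Q(\sqrt d/\sigma)$ for each fixed $x$, where $Q$ is the Gaussian tail function. Condition on $L(T)\le c$. In probability, $L_j=O(1/\sigma)$ on $T$ and $L_j=2/\sigma^2+O(1/\sigma)$ off $T$. So $L(T')\to\infty$ for all $T'\ne T$, and the events $\{L(T)\le c\}$ are asymptotically disjoint.

If $T\notin\mathcal T_{D,i}$, then $L_{D,i}\to\infty$ by (7). If $T\in\mathcal T_{D,i}$, then $L_{D,i}=L(T)+o(1)$ by induction over the levels. Indeed, a subarray disjoint from $T$ outputs at least $(2-o(1))/\sigma^2$, and (1) gives $a\boxplus b=a+o(1)$ when $b-|a|\to\infty$. It follows that

$$P_D\sim|\mathcal T_D|\,Q(\sqrt d/\sigma).$$

A set $T$ corresponds to a list of $2^{m-\ell}$ unordered pairs $\{i_\ell,a\}$ for each level $\ell$. For the SC decoder, the list determines $i_\ell$ as its smallest nonzero entry. For Elias' decoder, it determines $i_\ell$ unless all pairs coincide and avoid $0$, in which case there are two possibilities. Counting the lists gives (6).

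The denominator of the $\ell$-th factor exceeds its numerator by $\sum_j\big[k_\ell^{2^{m-\ell}}-j^{2^{m-\ell}}-(k_\ell-j)\big]$. This is nonnegative, and it is positive if $\ell<m$ and $k_\ell\ge2$. So either the limit is below $1$, or Proposition 1 applies. ∎

**Example 1.** For the $(125,64)$ code simulated in [3], the limit (6) is $\frac{354}{1018}\cdot\frac{30}{58}\approx0.18$.

## V. Asymptotic Performance Analysis

We now let $m\to\infty$ over a fixed BMS channel $W$. Both results of this section start from a necessary condition for reliable decoding.

**Lemma 3.** *$P_{\rm SC}\ge\zeta_m^4/64$.*

*Proof.* The first $k_m$ SC decisions estimate a uniform SPC codeword of length $n_m$, observed through independent copies of $V=V_{m-1}$. Let $a=\lfloor n_m/2\rfloor$. The sum of the last $a$ bits equals the sum of the other $n_m-a\ge a$ bits. This uniform bit is observed through $V^{\boxplus a}\circledast V^{\boxplus(n_m-a)}$, and correct decoding recovers it. By Lemma 1(c), $P_{\rm SC}\ge Z(V^{\boxplus a})^4/4$. Since $2a\ge k_m$, Lemma 1(b) gives $\zeta_m\le Z(V^{\boxplus 2a})\le2Z(V^{\boxplus a})$. ∎

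### A. The Gain of Successive Cancellation Decoding

By (4), $P_{\rm SC}\ge P_{\rm E}/k$. The next theorem shows that this bound is nearly attained. It covers the sequences $n_\ell=a^2\ell^2$ of [3, Example 3].

**Theorem 3.** *Let $Z(W)>0$, and fix lengths $n_1,n_2,\dots$ with $n_\ell\le A\ell^\kappa$ for constants $A$ and $\kappa\ge0$. Let the $m$-th code use the first $m$ of these lengths. If one of $P_{\rm SC}$ and $P_{\rm E}$ tends to zero, then both do, and*

$$\frac1k\le\frac{P_{\rm SC}}{P_{\rm E}}\le\frac{e^{O(\log^2m)}}{k}.$$

*In particular, if $n_\ell\ge3$ for all large $\ell$, then $P_{\rm SC}=k^{-1+o(1)}P_{\rm E}$.*

*Proof.* By Theorem 1 and Lemma 3, either hypothesis gives $\zeta_\ell\to0$.

*Step 1: The evolution of $z_\ell$.* Put $\beta_\ell=B(V_\ell)/z_\ell$ and $\eta_\ell=k_\ell\beta_{\ell-1}$. By Lemma 1(a) and (b),

$$\beta_\ell=\beta_{\ell-1}\frac{B(V_{\ell-1}^{\boxplus k_\ell})}{\zeta_\ell}\le\beta_{\ell-1}\min\Big\{\frac{1+\zeta_\ell}2,\ k_\ell^2\beta_{\ell-1}\Big\}.$$

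The first bound shows that $\beta_\ell$ decays exponentially, so $b_\ell=4^\kappa A^2(\ell+1)^{2\kappa}\beta_\ell$ tends to zero. The second gives $b_\ell\le b_{\ell-1}^2$. Hence $\beta_\ell$ and $\eta_\ell$ are at most $e^{-c2^\ell}$ for some $c>0$ and all large $\ell$. Since $z_m\le\beta_m$ and $k=e^{O(m\log m)}$, both error probabilities vanish by (4).

Lemma 1(b) also gives

$$(1-\eta_\ell)\,k_\ell z_{\ell-1}^2\le z_\ell\le k_\ell z_{\ell-1}^2 .\tag{8}$$

Fix $\ell_0$ so large that, for all $\ell>\ell_0$,

$$\eta_\ell\le\tfrac1{64}\big(\tfrac34\big)^{2^{\ell-\ell_0}}\qquad\text{and}\qquad\sum_{j\ge\ell}2\eta_j\le\frac1{2k_\ell}.\tag{9}$$

From now on $m$ is large. Call level $\ell$ *inner* if $\ell_0<\ell\le m-(\kappa+3)\log_2m$. Let $K$ be the product of the $k_\ell$ over all other levels, so that $K=e^{O(\log^2m)}$.

The channel $V_m$ is degraded with respect to $V_{m-1}\circledast V_{m-1}$, and $z_{m-1}\ge z_0^{2^{m-1}}$. By Lemma 1(c) and (8),

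$$p_m\ge\frac{z_m}{8k_m\ln(2/z_{m-1})}\ge3^{-m}z_m ,\qquad\text{so}\qquad k\,z_me^{-m^2}=o(p_m).\tag{10}$$

*Step 2: An upper bound on $P_{\rm SC}$.* Suppose that $i_\ell\ge2$ at some inner level $\ell$. Lowering $i_\ell$ to $2$ and all other coordinates to $1$ degrades the channel of $L_{{\rm SC},i}$. For the lowered index, let $r_jz_j$ be the value of $Z$ after level $j$. By Lemma 1(b) and (8),

$$r_\ell\le\frac{1-1/k_\ell}{1-\eta_\ell},\qquad r_j\le\frac{r_{j-1}^2}{1-\eta_j}\quad(j>\ell).$$

With (9), this yields $\ln r_m\le-2^{m-\ell}/(2k_\ell)\le-m^2$. Thus $P(\mathcal B_{{\rm SC},i})\le z_me^{-m^2}$. The remaining $K$ indices each have error probability at most $p_m$. By (10),

$$P_{\rm SC}\le2Kp_m .\tag{11}$$

*Step 3: A lower bound on $P_{\rm E}$.* Let $\mathcal I'$ consist of the $k/K$ indices that equal $1$ at every level that is not inner. Fix distinct $i,i'\in\mathcal I'$. Let $L$ and $L'$ be the level-$j$ outputs of Elias' decoder for $i$ and $i'$, computed from the same $j$-subarray. Put

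$$\rho_j=\mathbb E\,e^{-(L+L')/4}\big/z_j .$$

The Cauchy–Schwarz inequality gives $\rho_j\le1$.

Let $(g_a,g_a')$, $0\le a\le k_j$, be the values of $(e^{-L/4},e^{-L'/4})$ one level earlier. These pairs are independent and identically distributed. With $t=i_j$ and $t'=i_j'$, (1) gives

$$e^{-(L+L')/4}\le\sum_{a\ne t}\sum_{a'\ne t'}g_t\,g_a\,g'_{t'}\,g'_{a'}.$$

A term with $\{t,a\}=\{t',a'\}$ has mean $\rho_{j-1}^2z_{j-1}^2$. There are $k_j$ such terms if $t=t'$, and only one otherwise. Every other term has mean $\rho_{j-1}\beta_{j-1}z_{j-1}^2$ or $\beta_{j-1}^2z_{j-1}^2$, which is at most $\beta_{j-1}z_{j-1}^2$. Using (8), we obtain for $j>\ell_0$

$$\rho_j\le\frac{\theta_j\rho_{j-1}^2+\eta_j}{1-\eta_j}\le\theta_j\rho_{j-1}^2+4\eta_j ,$$

where $\theta_j=1$ if $i_j=i_j'$, and $\theta_j=1/k_j\le\frac12$ otherwise.

Let $\ell$ be an inner level at which $i$ and $i'$ differ. By (9), $\rho_\ell\le9/16$, and induction gives $\rho_j\le\frac34(\frac34)^{2^{j-\ell}}$ for all $j\ge\ell$. So $\rho_m\le e^{-m^2}$, and Markov's inequality gives $P(\mathcal B_{{\rm E},i}\cap\mathcal B_{{\rm E},i'})\le z_me^{-m^2}$. By Bonferroni's inequality and (10),

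$$P_{\rm E}\ge|\mathcal I'|\big(p_m-kz_me^{-m^2}\big)\ge\frac{kp_m}{2K}.$$

Together with (11), this gives $P_{\rm SC}/P_{\rm E}\le4K^2/k$. For the last claim, note that $k\ge2^{m-O(1)}$ in that case. ∎

### B. Sequences with a Positive Threshold

As in [3], we now allow the lengths to depend on $m$ and order them as $n_1^{[m]}\le\dots\le n_m^{[m]}$. Define

$$S=\sup_m\ \sum_{\ell=1}^m2^{-\ell}\ln n_\ell^{[m]} .$$

**Theorem 4.** *Suppose that the code rates are at least $R>0$. If $S<\infty$, then $P_{\rm SC}$ and $P_{\rm E}$ tend to zero over every BMS channel with $Z(W)<e^{-2S}$. If $S=\infty$, then neither tends to zero over any BMS channel with $Z(W)>0$.*

*Proof.* We drop the superscripts. By Lemma 1(b),

$$z_m\le Z(W)^{2^m}\prod_\ell k_\ell^{2^{m-\ell}}\le\big(e^SZ(W)\big)^{2^m}.$$

Also $k\le e^{S2^m}$, so the first claim follows from (4).

Conversely, suppose that one of the error probabilities tends to zero and that $Z(W)>0$. Then $\zeta_m\to0$ by Theorem 1 and Lemma 3. By degradation, $\zeta_m\to0$ also holds for the BEC with erasure probability $\epsilon=2p(W)>0$. We work with this BEC, for which

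$$\zeta_\ell=1-(1-z_{\ell-1})^{k_\ell}\ge1-e^{-k_\ell z_{\ell-1}},\qquad z_\ell\ge\epsilon^{2^\ell}.$$

The rate condition gives $\sum_\ell1/k_\ell\le C:=2\ln(1/R)$. Choose $H$ such that $e^{-H/2}/\epsilon\le\min\{1,1/(8C)\}$, and take $m$ so large that $\zeta_m<1/2$.

We claim that $k_\ell z_{\ell-1}\le H2^\ell$ for all $\ell\le m$. Suppose that this fails at level $\ell$, and write $z=z_{\ell-1}$. Since $k_h\ge k_\ell$ for $h\ge\ell$,

$$\sum_{h=\ell}^me^{-k_hz/2}\le e^{-k_\ell z/4}\sum_{h=\ell}^m\frac4{k_hz}\le4C\Big(\frac{e^{-H/2}}\epsilon\Big)^{2^{\ell-1}}\le\frac12 .$$

Induction on $j\ge\ell$ then gives $z_j\ge z\big(1-\sum_{h=\ell}^je^{-k_hz/2}\big)\ge z/2$. Hence $\zeta_m=z_m/z_{m-1}\ge1/2$, a contradiction.

The claim and the inequality $1-e^{-x}\ge x/(1+x)$ give $z_\ell\ge k_\ell z_{\ell-1}^2/(1+H2^\ell)$. Therefore

$$0\ge2^{-m}\ln z_m\ge\ln\epsilon+\sum_{\ell=1}^m2^{-\ell}\ln k_\ell-\sum_{\ell\ge1}2^{-\ell}\ln(1+H2^\ell).$$

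The last series converges and $n_\ell\le2k_\ell$, so $S<\infty$. ∎

**Example 2.** For $n_\ell^{[m]}=m$ we have $S=\infty$. This recovers [3, Theorem 2] and extends it to every noisy BMS channel. For $n_\ell=a^2\ell^2$ we have $S<\infty$, so these sequences have a positive threshold, in agreement with the values computed in [3] for the BEC.

## VI. Conclusions

The inequality $P_{\rm SC}\le P_{\rm E}$ does not carry over from the BEC to general BMS channels. Over independent BMS channels, the optimal replacement is $P_{\rm SC}\le2P_{\rm E}$. While SC decoding can lose at most a factor of two, it gains a factor of $k^{1-o(1)}$ along the sequences of Theorem 3.

For identical channels, the best constant lies in $[923/908,\,2]$, and we have not determined it. The code in Theorem 2 has its longer component first, which [3, Theorem 1] allows. We do not know whether the constant $1$ is valid for identical channels when the lengths are nondecreasing, or over the B-AWGN channel at every SNR.

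## Appendix: Proof of Lemma 1

Let $\xi=1/\cosh(L/2)\in[0,1]$. Averaging over the sign of $L$ given $|L|$ yields

$$Z=\mathbb E\,\xi,\qquad\sqrt B=\mathbb E\,\frac{\cosh(L/4)}{\cosh(L/2)}=\mathbb E\sqrt{\xi(1+\xi)/2}.$$

Part (a) follows from $\xi\le(1+\xi)/2$ and the Cauchy–Schwarz inequality. We also obtain $(\mathbb E\sqrt\xi)^2\le2B$.

The upper bounds in (b) follow from (1) and the subadditivity of $x^{1/2}$ and $x^{1/4}$. For the lower bounds, note that the variable $\xi$ of $V^{\boxplus j}$ equals

$$\Big(1-\prod_{a=1}^j(1-\xi_a^2)\Big)^{1/2}\ \ge\ \max_a\xi_a\ \ge\ \sum_a\xi_a-\sum_{a<b}\sqrt{\xi_a\xi_b},$$

and take expectations.

For (c), Markov's inequality gives $p(V)\le Z$. Given $|L|$, the error probability $\varepsilon$ satisfies $\xi^2=4\varepsilon(1-\varepsilon)$. Hence $p(V)\ge\mathbb E\,\xi^2/4\ge Z^2/4$.

With two observations, an optimal decision follows the more reliable one. Thus, for an independent copy $\xi'$ of $\xi$,

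$$p(V\circledast V)\ge\tfrac14\,\mathbb E\min(\xi,\xi')^2=\tfrac12\int_0^1t\,P(\xi>t)^2\,dt .$$

Finally, $\int_{Z/2}^1P(\xi>t)\,dt\ge Z/2$, so the Cauchy–Schwarz inequality gives

$$\frac{Z^2}4\le\ln\frac2Z\int_0^1t\,P(\xi>t)^2\,dt .$$

The last two displays prove the remaining bound. ∎

## References

[1] P. Elias, "Error-free coding," *Trans. IRE Prof. Group Inf. Theory*, vol. 4, no. 4, pp. 29–37, 1954.

[2] D. M. Rankin, T. A. Gulliver, and D. P. Taylor, "Asymptotic performance of single parity-check product codes," *IEEE Trans. Inf. Theory*, vol. 49, no. 9, 2003.

[3] M. C. Coşkun, G. Liva, A. Graell i Amat, M. Lentmaier, and H. D. Pfister, "Successive cancellation decoding of single parity-check product codes: Analysis and improved decoding," *IEEE Trans. Inf. Theory*, vol. 69, no. 2, pp. 823–841, 2023. Numbering follows arXiv:2008.06938.

[4] M. C. Coşkun, G. Liva, A. Graell i Amat, and M. Lentmaier, "Successive cancellation decoding of single parity-check product codes," in *Proc. IEEE Int. Symp. Inf. Theory*, 2017.

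[5] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 7, pp. 3051–3073, 2009.

[6] P. Hitczenko, "Comparison of moments for tangent sequences of random variables," *Probab. Theory Related Fields*, vol. 78, no. 2, 1988.

[7] M. Bastani Parizi and E. Telatar, "On the correlation between polarized BECs," arXiv:1301.5536, 2013.

[8] B. Shuval and I. Tal, "A lower bound on the probability of error of polar codes over BMS channels," arXiv:1701.01628, 2017.

[9] T. Richardson and R. Urbanke, *Modern Coding Theory*. Cambridge University Press, 2008.
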